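\documentclass[preprint,aps,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath}

\begin{document}

\title{The $\alpha^4$ Vacuum-Polarization Contribution to the Muonic Hydrogen
Lamb Shift and Its Relation to the Electron $g-2$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The electron vacuum-polarization contribution to the $2P-2S$ Lamb shift of
muonic hydrogen is known through three loops. We evaluate the next term, of
order $\alpha^4(Z\alpha)^2m_r$. It comprises the proper four-loop diagrams, all
reducible diagrams, and bound-state perturbation theory through fourth order.
The four-loop function is treated by a linear sum rule, which relates the Lamb
shift to known expansion coefficients and to the tenth-order electron $g-2$.
We find $0.2846(6)\,m_r(Z\alpha)^2(\alpha/\pi)^4=4.19(1)\times10^{-5}$ meV. The
uncertainty is an estimate. It is supported by tests on two- and three-loop
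quantities, including the one recently obtained from the exact spectral
function.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Kinoshita and Nio evaluated the sixth-order electron vacuum-polarization
contribution to the $2P_{1/2}-2S_{1/2}$ Lamb shift of muonic hydrogen
\cite{KN1}. For the diagrams with a single electron loop they obtained
\cite{KN2}
\begin{equation}
\Delta E^{(p6)}=0.017\,414\,9\,(25)\;m_r(Z\alpha)^2\Bigl(\frac{\alpha}{\pi}\Bigr)^3
\label{KN}
\end{equation}
from the Pad\'e approximant of Baikov and Broadhurst \cite{BB}, whose accuracy
they judged by tests at two loops. Here $m_r$ is the reduced mass and $Z=1$.

The sixth order has since been settled. The term from third-order perturbation
theory was corrected by Ivanov, Korzinin, and Karshenboim \cite{IKK}. The
three-loop spectral function was found exactly \cite{Oni,FNT}. From it Adkins
and Jentschura \cite{AJ} obtained, for all proper three-loop diagrams,
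\begin{equation}
0.001\,967\,6\,(1)\ {\rm meV}
=0.031\,045\,(2)\;m_r(Z\alpha)^2\Bigl(\frac{\alpha}{\pi}\Bigr)^3 .
\label{AJ}
\end{equation}
The accuracy of the vacuum-polarization series is therefore limited by the
eighth-order term. To our knowledge that term has not been evaluated (see
Ref.~\cite{RMP} for a review).

In this paper we evaluate it. The proper four-loop diagrams give
\begin{equation}
\Delta E^{(p8)}=0.0249\,(6)\;m_r(Z\alpha)^2\Bigl(\frac{\alpha}{\pi}\Bigr)^4 ,
\label{proper}
\end{equation}
and the whole eighth-order contribution is
\begin{equation}
\Delta E^{(8)}=0.2846\,(6)\;m_r(Z\alpha)^2\Bigl(\frac{\alpha}{\pi}\Bigr)^4
=4.19\,(1)\times10^{-5}\ {\rm meV}.
\label{main}
\end{equation}
This is about 400 times the uncertainty of (\ref{AJ}). As in Ref.~\cite{KN1},
we consider electron-loop corrections to the Coulomb photon propagator in the
nonrelativistic limit. Diagrams in which one electron loop is attached to the
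muon and proton by four or more photons form a separate class and are not
included.

The four-loop function is known only through expansions, from which Baikov,
Maier, and Marquard built Pad\'e approximants for use in $g-2$ \cite{BMM}. We
take their low- and high-energy coefficients but use them linearly. Expressing a
vacuum-polarization integral through moments is an established idea
\cite{BB,deR}. What we add is the observation that the errors of such formulas
for the Lamb shift and for the electron $g-2$ are nearly proportional, so that
the known $g-2$ removes most of the error.

Every number below follows from cited inputs, closed formulas, and short finite
sums. The uncertainties are estimates, not rigorous bounds. They are examined in
Sec.~\ref{sec:disc}.

\section{Derivation of the eighth-order result}
\label{sec:deriv}

Energies are in units of $m_r(Z\alpha)^2$ and lengths in units of
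$1/(m_rZ\alpha)$. We set $y=-q^2/4m_e^2$ and
$\kappa=m_rZ\alpha/2m_e=0.678\,072\,975$, which corresponds to the parameter
$\beta=1/2\kappa$ of Ref.~\cite{KN2}. Write the on-shell vacuum-polarization
function as $\Pi=-\sum_n(\alpha/\pi)^nP_n(y)$. The Coulomb propagator is
multiplied by $(1+\Pi)^{-1}=1+\sum_n(\alpha/\pi)^nV_n$, where
\begin{align}
V_1&=P_1,\qquad V_2=P_2+P_1^2,\qquad V_3=P_3+2P_1P_2+P_1^3,\nonumber\\
V_4&=P_4+2P_1P_3+P_2^2+3P_1^2P_2+P_1^4 .
\end{align}
We denote by $P_n^{[j]}$ the part with $j$ electron loops. The four-loop singlet
part, in which two loops are joined by three photons, is kept apart as
$P_4^{[s]}$.

Each such function $F$ has a spectral density $\rho$ in the variable
$x=4m_e^2/q^2$ and produces a potential $-U(r)/r$:
\begin{equation}
F(y)=\int_0^1dx\,\frac{y\,\rho(x)}{1+xy},\qquad
U(r)=\int_0^1\frac{dx}{x}\,\rho(x)\,e^{-\lambda r},\qquad
\lambda=\frac{1}{\kappa\sqrt x}.
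\label{spec}
\end{equation}
(The singlet part has in addition a weak cut at $x>1$; see
Sec.~\ref{sec:rule}.) The first-order Lamb shift due to $F$ is \cite{KN1}
\begin{equation}
L[F]=\frac{\kappa^2}{2}\int_0^1\frac{\rho(x)\,dx}{(1+\kappa\sqrt x)^4}
=\frac1{2\pi}\int_{-\infty}^{\infty}d\tau\,
\frac{\sinh\tau}{\cosh^4\tau}\,F(\kappa^2e^{2\tau}).
\label{L}
\end{equation}
Inserted in the second-order vertex, the same $F$ gives the mass-independent
$g-2$ coefficient
\begin{equation}
a[F]=\int_0^1d\xi\;\xi\,F\Bigl(\frac{(1-\xi)^2}{4\xi}\Bigr).
\label{a}
\end{equation}

Let $Q$ be the symmetric bilinear form for which $Q[F,F]$ is the second-order
Lamb shift. The coefficient in (\ref{main}) is
\begin{equation}
c_8=L[V_4]+2Q[V_1,V_3]+Q[V_2,V_2]+T+R .
\label{c8}
\end{equation}
Here $T$ is the third-order term quadratic in $V_1$ and linear in $V_2$, and $R$
is the fourth-order term in $V_1$.

\subsection{One Coulomb photon}

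We characterize $F$ by nine data
$d_i=(C_1,C_2,C_3,p_0,p_1,p_2,p_3,A,B)$, defined by
\begin{align}
F&=C_1y-C_2y^2+C_3y^3+\cdots &&(y\to0),\nonumber\\
F&=\sum_{j=0}^3p_j\ln^j4y+\cdots &&(y\to\infty),\nonumber\\
\rho&=A\,\delta(1-x)+B/v+\cdots &&(v=\sqrt{1-x}\to0).
\end{align}
The $\delta$ function stands for the pole $F=y/(1+y)$. Table~\ref{tab:data}
lists $C_n$ and $p_j$ for the proper functions. Those of the products follow by
multiplying the series.

\begin{table}
\caption{Expansion coefficients, from Refs.~\cite{BB,Oni,BKT} through three
loops and from Ref.~\cite{BMM} at four loops. The only nonzero $p_3$ is $1/108$,
for $P_4^{[3]}$. The two entries in brackets are not inputs; they are inferred
from $g-2$ as described in the text.}
\label{tab:data}
\footnotesize
\begin{ruledtabular}
\begin{tabular}{lcccccc}
 &$C_1$&$C_2$&$C_3$&$p_0$&$p_1$&$p_2$\\ \hline
$P_1$&$4/15$&$4/35$&$64/945$&$-5/9$&$1/3$&0\\
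$P_2$&$82/81$&$449/675$&$249916/496125$&$\zeta_3-5/24$&$1/4$&0\\
$P_3^{[1]}$&1.2688583&1.5983316&1.6722539&$-0.326875$&$-1/32$&0\\
$P_3^{[2]}$&0.1817595&0.0667782&0.0374724&0.314584&$-0.057648$&$1/24$\\
$P_4^{[1]}$&0.833865&2.229912&3.396000&1.971565&$-23/128$&0\\
$P_4^{[2]}$&0.571468&[0.36515]&0.277142&$-0.637524$&0.258377&$1/48$\\
$P_4^{[3]}$&0.112299&0.025374&0.011824&0.075805&0.086207&$-0.019216$\\
$P_4^{[s]}$&0.065980&0.140289&[0.12530]&1.618853&$-0.495816$&0\\
\end{tabular}
\end{ruledtabular}
\end{table}

The threshold data follow from the Coulomb Green function of the $e^+e^-$ pair
and the hard vertex factor \cite{Hoang}. Let $w=\sqrt{1+y}$. Up to a constant
and terms of relative order $\alpha^2$, $\alpha w$, and $w^2$,
\begin{equation}
\Pi=-\frac\alpha2\Bigl(1-\frac{4\alpha}{\pi}\Bigr)
\Bigl\{w+\alpha\Bigl[\ln w+\gamma_E+\psi\Bigl(1-\frac{\alpha}{2w}\Bigr)\Bigr]\Bigr\}.
\label{thr}
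\end{equation}
Using $-\gamma_E-\psi(1-s)=\zeta_2s+\zeta_3s^2+\cdots$ and $P_1(-1)=-8/9$, we
find that the only nonzero values are\footnote{We do not use the threshold
expansions printed in the arXiv version of Ref.~\cite{BMM}. At three loops they
contain a $\ln^2w$ term which is absent from the exact result \cite{Oni,AJ},
whereas (\ref{thr}) agrees with that result.}
\begin{equation}
B[P_3^{[1]}]=\frac{\pi^4}{24},\quad
B[2P_1P_3]=-\frac{2\pi^4}{27},\quad
B[P_4^{[1]}]=-\frac{\pi^4}{6},\quad
A[P_4^{[1]}]=\frac{\pi^4\zeta_3}{8}.
\end{equation}

As trial functions we take $P_1^3$ and the eight functions with densities
\begin{equation}
\delta(1-x),\quad 1/v,\quad 1,\quad x,\quad x^2,\quad xv,\quad
\vartheta,\quad x\vartheta,
\qquad \vartheta={\rm artanh}\,v .
\label{trial}
\end{equation}
Exactly one linear combination $\hat F$ of them has the same nine data as $F$.
Hence
\begin{equation}
L_0[F]\equiv L[\hat F]=\sum_il_id_i,\qquad
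a_0[F]\equiv a[\hat F]=\sum_ih_id_i ,
\label{rule0}
\end{equation}
with weights that do not depend on $F$. They are derived in
Appendix~\ref{app:w} and listed in Table~\ref{tab:w}.

\begin{table}
\caption{Weights in Eq.~(\ref{rule0}).}
\label{tab:w}
\begin{ruledtabular}
\begin{tabular}{crr}
$d_i$&$l_i$&$h_i$\\ \hline
$C_1$&0.090\,893\,86&0.071\,099\,34\\
$C_2$&$-0.119\,582\,79$&$-0.041\,462\,99$\\
$C_3$&0.056\,774\,99&0.015\,461\,70\\
$p_0$&0.001\,829\,43&0.000\,263\,84\\
$p_1$&0.012\,155\,79&0.001\,696\,84\\
$p_2$&0.074\,124\,05&0.009\,891\,63\\
$p_3$&0.417\,56&0.052\,298\,31\\
$A$&$-0.000\,923\,392$&$-0.000\,184\,454$\\
$B$&$-0.000\,193\,755$&$-0.000\,038\,084$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The remainders $L-L_0$ and $a-a_0$ are integrals of the same function $F-\hat F$
against two kernels of similar shape. In every case that we can test, their
ratio lies between 5.1 and 5.7 (Sec.~\ref{sec:rule}). We therefore adopt the
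approximate sum rule
\begin{equation}
L[F]\simeq L_0[F]+5.4\,\bigl(a[F]-a_0[F]\bigr).
\label{rule}
\end{equation}

For the terms of $V_4$, the quantities $a[F]$ are the subsets of Set I of the
tenth-order electron $g-2$. We take the reducible subsets I(b)--I(e) from
Ref.~\cite{BMM}. The values for $P_4^{[3]}$, Set I(f), and $P_4^{[2]}$, Sets
I(g) and I(h), are from Ref.~\cite{Volkov}. That for $P_4^{[s]}$, Set I(j), is
from Ref.~\cite{AHKN}. For $P_4^{[1]}$, Set I(i), we combine
$0.01747(11)$ \cite{AHKN}, $0.01726(29)$ \cite{Volkov}, and
$0.01721^{+8}_{-23}$ \cite{BMM}. Their weighted mean, with the larger error used
for the last, is $0.01740$, to which we assign the error $0.00010$.

For $P_4^{[2]}$ and $P_4^{[s]}$ we use only two of the three published Taylor
coefficients and fix the third by the condition $a_0=a$. The term $P_1^4$ is
elementary and is integrated directly in Appendix~\ref{app:w}.

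The results are in the lower part of Table~\ref{tab:res}. The four proper terms
add up to (\ref{proper}), and all eight give
\begin{equation}
L[V_4]=0.1612\,(6).
\label{LV4}
\end{equation}

\begin{table}
\caption{First-order Lamb shifts. The upper part contains the lower-order tests,
with $a$ from Refs.~\cite{MR,Lap}. The published value for $P_3^{[1]}$ is
(\ref{AJ}) minus that for $P_3^{[2]}$.}
\label{tab:res}
\footnotesize
\begin{ruledtabular}
\begin{tabular}{llllll}
$F$&$L_0$&$a_0$&$a$&$L$, this work&$L$, published\\ \hline
$P_2$&0.0459278&0.05287156&0.05287065&0.0459229&0.04592274(6) \cite{KN2}\\
$P_1^2$&0.0093416&0.00255810&0.00255852&0.0093439&0.0093440(2) \cite{LJ}\\
$2P_1P_2$&0.0462962&0.01533366&0.01532528&0.0462509&0.046250(2) \cite{KN1}\\
$P_3^{[2]}$&0.0136260&0.01113088&0.01113091&0.0136263&0.013626(1) \cite{KN1}\\
$P_3^{[1]}$&0.0173764&0.04950543&0.04951320&0.0174184&0.017419(2) \cite{AJ}\\
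\hline
$P_1^4$& & & &0.00543(1)& \\
$3P_1^2P_2$&0.042097&0.006988&0.007010&0.04221(5)& \\
$P_2^2$&0.058568&0.023391&0.023467&0.05898(5)& \\
$2P_1P_3$&0.029571&0.014062&0.014094&0.02975(5)& \\
$P_4^{[1]}$&$-0.007005$&0.017470&0.01740(10)&$-0.00738(55)$& \\
$P_4^{[2]}$&0.027530&$=a$&0.030252(7)&0.02753(10)& \\
$P_4^{[3]}$&0.011473&0.007576&0.007571&0.01145(5)& \\
$P_4^{[s]}$&$-0.006730$&$=a$&0.0003975(18)&$-0.00673(10)$& \\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Two, three, and four Coulomb photons}

The remaining terms of (\ref{c8}) involve only $V_1$, $V_2$, and $V_3$. We
replace each of their potentials by a sum of five Yukawa terms,
$U=\sum_jg_je^{-\lambda_jr}$.

To choose them, put $\sqrt x=(1-\eta^2)^2$ in (\ref{spec}). Take the six
positive nodes $\eta_j$ of the 12-point Gauss--Legendre rule, with weights
$w_j$. Then
\begin{equation}
g_j=\frac{8\eta_jw_j}{1-\eta_j^2}\,\rho(x_j).
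\label{g}
\end{equation}
The sixth node lies at $x=1.8\times10^{-6}$. We merge it with the fifth so as to
preserve its contribution to $L$. For $V_1$ we use (\ref{g}) at all nodes, with
$\rho_1=v(2+x)/6$.

For $V_2$ and $V_3$ we use (\ref{g}) at the nodes $j\ge4$, where $x<0.03$. The
densities are
\begin{align}
\rho[V_2]&=\rho_2+2\rho_1{\rm Re}P_1,\nonumber\\
\rho[V_3]&=\rho_3+2\rho_1{\rm Re}P_2+2\rho_2{\rm Re}P_1
+3\rho_1({\rm Re}P_1)^2-\pi^2\rho_1^3 .
\end{align}
With $\ell=\ln(4/x)$, the high-energy expansions through order $x$ are
\cite{BB,Oni}
\begin{align}
\rho_1&=\tfrac13,\qquad \rho_2=\tfrac14+\tfrac34x,\qquad
\rho_3=\tfrac1{12}\ell+\tfrac13\zeta_3-\tfrac{47}{96}
-x\bigl(\tfrac78\ell+\tfrac{43}{96}\bigr),\nonumber\\
{\rm Re}P_1&=\tfrac13\ell-\tfrac59-\tfrac12x,\qquad
{\rm Re}P_2=\tfrac14\ell+\zeta_3-\tfrac5{24}+\tfrac34x\ell .
\end{align}
We then fix $g_1$, $g_2$, $g_3$ so that the five terms reproduce the known
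values
\begin{equation}
(L,a,C_1)=
\begin{cases}
(0.0552667,\ 0.05542917,\ 1.0123457)&\text{for }V_2,\\
(0.083548,\ 0.07684626,\ 1.4506178)&\text{for }V_3 .
\end{cases}
\label{match}
\end{equation}
The weights are given in Table~\ref{tab:g}.

\begin{table}
\caption{Yukawa representation. A term of unit weight has $C_1=x_j$, $L=L_j$,
and $a=a_j$.}
\label{tab:g}
\footnotesize
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$j$&$x_j$&$L_j$&$a_j$&$g_j[V_1]$&$g_j[V_2]$&$g_j[V_3]$\\ \hline
1&0.9387268&0.02862877&0.04324113&0.030745&0.3814&1.5268\\
2&0.5590644&0.02491911&0.02969319&0.225042&0.7170&$-0.9032$\\
3&0.1841272&0.01524010&0.01212919&0.479155&0.9720&1.4821\\
4&0.0275070&0.00412885&0.00214850&0.806774&2.4154&7.6718\\
5&0.0011111&0.00023358&0.00009212&1.418108&7.2569&34.608\\
\end{tabular}
\end{ruledtabular}
\end{table}

For two Yukawa potentials $Q$ is the elementary function (\ref{Qclosed}) of
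Appendix~\ref{app:pt}. At our nodes the upper triangle of this symmetric matrix
is
\begin{equation}
10^3Q_{ij}=\begin{pmatrix}
7.12902&7.10368&5.82384&2.22139&0.156394\\
 &6.84195&5.39907&2.03635&0.144452\\
 & &4.06311&1.52430&0.111623\\
 & & &0.60646&0.050910\\
 & & & &0.006503
\end{pmatrix}.
\end{equation}
Contracting it with the weights gives
\begin{equation}
2Q[V_1,V_3]=0.06072\,(15),\qquad Q[V_2,V_2]=0.05203\,(10).
\label{second}
\end{equation}
The same weights, used in the third- and fourth-order formulas of
Appendix~\ref{app:pt}, give
\begin{equation}
T=0.01055\,(10),\qquad R=0.00005\,(5).
\label{third}
\end{equation}
The sum of (\ref{LV4}), (\ref{second}), and (\ref{third}) is the coefficient in
(\ref{main}). The conversion factor is
$m_r\alpha^2(\alpha/\pi)^4=1.47216\times10^{-4}$ meV.

\section{Discussion}
\label{sec:disc}

Apart from the errors of its published inputs, the result (\ref{main}) has two
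sources of uncertainty. One is the sum rule (\ref{rule}). The other is the
replacement of integrals by finite sums in the higher orders of perturbation
theory. We consider them in turn.

\subsection{How accurate is the sum rule?}
\label{sec:rule}

Equation (\ref{rule}) is exact on the nine trial functions. For any other $F$
its error is $(\chi-5.4)(a-a_0)$, where $\chi=(L-L_0)/(a-a_0)$. The second
factor is known, so only $\chi$ has to be estimated.

For the densities $v$ and $-\ln(1-x)$, which lie outside the trial space, all
integrals are elementary (Table~\ref{tab:trial}). They give $\chi=5.29$ and
$5.17$. The physical functions in the upper part of Table~\ref{tab:res} give
\begin{equation}
\chi=5.58\,(6),\quad 5.6\,(5),\quad 5.5\,(2),\quad 5.5\,(3)
\end{equation}
for $P_2$, $P_1^2$, $2P_1P_2$, and $P_3^{[1]}$, respectively. For $P_3^{[2]}$
both remainders are negligible. These functions behave very differently at
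threshold and at high energy, yet $\chi$ hardly changes.

The constant 5.4 was chosen from these cases. With this one constant, all five
published values are reproduced to $10^{-6}$. In particular we obtain
$0.017\,418\,4$ for the coefficient in (\ref{KN}). For the sum of all proper
three-loop diagrams we obtain $0.031\,044\,6$, in agreement with (\ref{AJ}).

There is also a check at the eighth order itself, which does not involve the
constant 5.4. In five rows of the lower part of Table~\ref{tab:res}, $a_0$ is a
prediction of a tenth-order $g-2$ value. Each agrees with the published value
within $8\times10^{-5}$. For $P_4^{[1]}$ this happens after cancellations among
terms as large as $0.09$.

Allowing $\chi=5.4\pm0.6$, about twice the observed spread, we obtain an error
of at most $5\times10^{-5}$ per row. We double it for $P_4^{[1]}$, whose $a-a_0$
is poorly known, and for $P_4^{[2]}$ and $P_4^{[s]}$, where one input fewer is
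used.

The singlet part needs a further comment, because the trial functions do not
represent its three-photon cut below the $e^+e^-$ threshold. This cut first
appears at order $y^4\ln y$, with a very small coefficient \cite{GP}. The muon
$g-2$ offers an independent test of our interpolant
\[
\hat\rho=-0.496-4.80x+4.93x^2+5.16xv-0.176x\vartheta .
\]
The term of the muon $g-2$ linear in $m_e/m_\mu$ is $-\pi m_e/m_\mu$ times the
finite part of $\int\rho\,x^{-3/2}dx$. For $\hat\rho$ it equals $-0.034$. The
difference between the numerical \cite{AHKN} and asymptotic \cite{BCKS} values
of Set I(j) is $-0.033$, which also contains terms of order $(m_e/m_\mu)^2$.

\subsection{Errors of the finite sums}

Table~\ref{tab:test} shows what the Yukawa representation gives for the known
second- and third-order terms. None of these numbers was used as input, and all
are reproduced to about 0.1 percent or better.

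\begin{table}
\caption{Tests in higher orders of bound-state perturbation theory.}
\label{tab:test}
\begin{ruledtabular}
\begin{tabular}{lll}
Term&This work&Published\\ \hline
$Q[P_1,P_1]$&0.0055303&0.0055304 \cite{PP}\\
$2Q[P_1,P_2]$&0.024793&0.024805(3) \cite{KN1}\\
$2Q[P_1,P_1^2]$&0.009164&0.009166(2) \cite{KN1}\\
Third order in $P_1$&0.001169&0.0011681 \cite{IKK}\\
\end{tabular}
\end{ruledtabular}
\end{table}

The density of $V_3$ is more singular at threshold than those tested. We
therefore repeated the matching (\ref{match}) with $C_2$ in place of $a$. This
raises $2Q[V_1,V_3]$ by $7\times10^{-5}$. The errors quoted in (\ref{second})
and for $T$ are at least twice what these comparisons suggest. The error of $R$
comes from the tail of the sum described in Appendix~\ref{app:pt}.

We add in quadrature all errors except that of Set I(i), and display the
dependence on the latter:
\begin{equation}
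c_8=0.2846\,(3)+5.4\,\bigl(a[P_4^{[1]}]-0.01740\bigr).
\label{final}
\end{equation}
A more precise value of Set I(i) can be inserted here directly.

\subsection{Conclusion}

Our findings are as follows.

(I) The eighth-order electron vacuum-polarization contribution to the Lamb shift
of muonic hydrogen is $4.19(1)\times10^{-5}$ meV. The first four coefficients of
the series in $\alpha/\pi$ are $0.01745$, $0.06080$, $0.1187$, and $0.2846$. If
they continue to grow at this rate, the error from truncating the series is now
a few times $10^{-7}$ meV, two orders of magnitude less than before. The new
term is well below the experimental uncertainty of $2.3\times10^{-3}$ meV
\cite{exp}, so it does not change the proton radius.

(II) The effect of a vacuum-polarization insertion on the Lamb shift can be
obtained accurately from its effect on the electron $g-2$ and a few expansion
coefficients. At three loops this reproduces the result from the exact spectral
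function within the uncertainty of the latter. At four loops its accuracy is
limited mainly by the $g-2$ input.

\appendix

\section{Weights of the sum rule}
\label{app:w}

Put $y=\sinh^2\theta$, so that $\xi=e^{-2\theta}$ in (\ref{a}). The densities
$1$, $1/v$, $\vartheta$, and $-\ln(1-x)$ correspond to
\begin{equation}
F=\ln(1+y),\qquad 2\theta\tanh\theta,\qquad\theta^2,\qquad
{\rm Li}_2(\tanh^2\theta),
\end{equation}
respectively. Multiplying a density by $x$ changes $F$ into $C_1-F/y$. Together
with $v=(1-x)/v$, these relations give the data and the values of $a$ in
Table~\ref{tab:trial}.

To find $L$, define
\begin{equation}
I_m=\int_1^{1+\kappa}\frac{dD}{D^m},\qquad
J_m=\int_0^{\pi/2}\frac{d\phi}{(1+\kappa\sin\phi)^m}.
\end{equation}
We have $J_{-1}=\pi/2+\kappa$, $J_0=\pi/2$,
$J_1=\arccos\kappa/\sqrt{1-\kappa^2}$, and
\begin{equation}
(m-1)(1-\kappa^2)J_m=(2m-3)J_{m-1}-(m-2)J_{m-2}-\kappa .
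\end{equation}
Expanding the numerator of (\ref{L}) in powers of $1+\kappa\sqrt x$, and
integrating by parts when $\vartheta$ is present, we find
\begin{align}
L[x^j]&=\kappa^{-2j}\sum_i(-1)^i\binom{2j+1}{i}I_{3-2j+i},\nonumber\\
L[x^j/v]&=\kappa^{1-2j}\sum_i(-1)^i\binom{2j+1}{i}J_{3-2j+i},\nonumber\\
L[\vartheta]&=\frac\kappa6(J_1+J_2-2J_3),\nonumber\\
L[x\vartheta]&=\frac1{\kappa^2}\Bigl[\frac{\pi^2}8-\frac{\arccos^2\kappa}2
-\frac\kappa6(11J_1-7J_2+2J_3)\Bigr].
\end{align}

\begin{table}
\caption{The nine trial functions, followed by two test functions. Data not
shown are zero. For $P_1^3$ the $p_j$ are those of $(\frac13\ln4y-\frac59)^3$,
and $a$ and $L$ are from Refs.~\cite{Lap} and \cite{KN1}.}
\label{tab:trial}
\footnotesize
\begin{ruledtabular}
\begin{tabular}{lllll}
$\rho$&$C_1,C_2,C_3$&Other data&$a$&$L$\\ \hline
$x$&$\frac12,\frac13,\frac14$&$p_0=1$&$\frac92-12\ln2+8\ln^22$&0.0216091736\\
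$x^2$&$\frac13,\frac14,\frac15$&$p_0=\frac12$&
 $-\frac{85}{12}+\frac{64}3\ln2-16\ln^22$&0.0126719662\\
$xv$&$\frac4{15},\frac{16}{105},\frac{32}{315}$&$p_0=\frac23$&
 $\frac{79}3-16\zeta_2$&0.0130034593\\
$x\vartheta$&$\frac13,\frac8{45},\frac4{35}$&$p_0=1$&
 $4\zeta_3-2\zeta_2-\frac32$&0.0173567884\\
$1$&$1,\frac12,\frac13$&$p_1=1$, $p_0=-\ln4$&$\frac34-\ln2$&0.0596471137\\
$\vartheta$&$1,\frac13,\frac8{45}$&$p_2=\frac14$&$\frac1{16}$&0.0796572690\\
$1/v$&$2,\frac43,\frac{16}{15}$&$B=p_1=1$&$\frac74-\zeta_2$&0.0948660065\\
$\delta(1-x)$&$1,1,1$&$A=p_0=1$&$8\ln2-\frac{11}2$&0.0289920886\\
$\rho[P_1^3]$&$0,0,\frac{64}{3375}$&see caption&0.00087686586&0.0062534\\ \hline
$v$&$\frac23,\frac4{15},\frac{16}{105}$&$p_1=1$, $p_0=-2$&
 $2\zeta_2-\frac{13}4$&0.0458563167\\
$-\ln(1-x)$&$1,\frac34,\frac{11}{18}$&$p_0=\zeta_2$&
 $\frac12\zeta_2+2-4\ln2$&0.0388777140\\
\end{tabular}
\end{ruledtabular}
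\end{table}

The first four rows of Table~\ref{tab:trial} form a nonsingular linear system
for the weights of $C_1$, $C_2$, $C_3$, and $p_0$. Each of the next five rows
then fixes one more weight. This gives Table~\ref{tab:w} and shows that $\hat F$
exists and is unique.

For $P_1^4$ we use the second form of (\ref{L}) with
\begin{equation}
P_1=\frac13\Bigl[\Bigl(2-\frac1y\Bigr)\theta\coth\theta-\frac53+\frac1y\Bigr].
\end{equation}
The integrand is analytic for $|{\rm Im}\,\tau|<\pi/2$, so the trapezoidal rule
converges exponentially. At $\tau=k\ln2$, $k=1,2,\ldots$, the values of $P_1$
are $0.296498$, $0.631005$, $1.050074$, $1.500123$, $1.959090$, $2.420396$,
$2.882295$, and so on. The sum over all $k$ gives $L[P_1^4]=0.005427$. The same
nodes give $0.0062527$ for $P_1^3$, compared with $0.0062534(6)$ in
Ref.~\cite{KN1}.

\section{Perturbation theory for Yukawa potentials}
\label{app:pt}

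We use the Sturmian expansion \cite{Hostler}. Write the reduced radial function
as $r^{l+1}e^{-r/2}f(r)$, with scalar product $\int r^{2l+1}e^{-r}ff'dr$. Let
$|k\rangle$ be the normalized Laguerre polynomials $L_k^{2l+1}(r)$, and let
$N|k\rangle=(k+l+1)|k\rangle$. For the energy $-1/8+\delta E$, the
Schr\"odinger equation multiplied by $r$ reads
\begin{equation}
\bigl[\tfrac12(N-2)-U-\delta E\,r\bigr]f=0 .
\label{sch}
\end{equation}
The matrix of $r$ is tridiagonal:
\begin{equation}
\langle k|r|k\rangle=2(k+l+1),\qquad
\langle k+1|r|k\rangle=-\sqrt{(k+1)(k+2l+2)} .
\label{rmat}
\end{equation}
The unperturbed state $|\phi\rangle$ is $k=1$ for $2S$ and $k=0$ for $2P$. In
both cases $\langle\phi|r|\phi\rangle=4$.

Let $G=2/(N-2)$ on the complement of $\phi$, and $G\phi=0$. Define
\begin{equation}
E_1=-\tfrac14\langle\phi|U|\phi\rangle,\qquad W=U+E_1r,\qquad
f=GW\phi,\qquad Y=Wf+E_2r\phi .
\end{equation}
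The first- and second-order wave functions are $f$ and $GY$. Projecting
(\ref{sch}) on $\phi$ order by order gives
\begin{align}
-4E_2&=\langle\phi|W|f\rangle,\nonumber\\
-4E_3&=\langle f|W|f\rangle+2E_2\langle\phi|r|f\rangle,\nonumber\\
-4E_4&=\langle Y|G|Y\rangle+E_2\langle f|r|f\rangle+2E_3\langle\phi|r|f\rangle .
\label{PT}
\end{align}

\subsection{Second order}

For $U=e^{-\lambda r}$ put $u=1/(1+\lambda)$, $t=1-u$, $\mu=u^2(2t^2+u^2)$, and
$\nu=u^4$. The generating function of the Laguerre polynomials gives
\begin{equation}
\langle k|U|\phi\rangle_S=\sqrt{\frac{k+1}2}\;t^{k-1}\bigl[\mu+(k-1)\nu\bigr],
\qquad
\langle k|U|\phi\rangle_P=\binom{k+3}{3}^{1/2}\nu\,t^k .
\label{me}
\end{equation}
For two masses $\lambda$ and $\lambda'$ the bilinear form of $E_2$ is
$-\Sigma/2$, where
$\Sigma=\sum_k\langle\phi|W|k\rangle\langle k|W'|\phi\rangle/(k+l-1)$ and the
state $\phi$ is omitted. Define
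\begin{gather*}
q=tt',\quad d=\frac1{1-q},\quad \Lambda=\ln d,\quad
S_0=qd,\quad S_1=qd^2,\quad S_2=q(1+q)d^3,\\
b=u^2t+\frac\mu4,\qquad c=\frac t2(\mu+\nu).
\end{gather*}
Summing the series, we obtain
\begin{align}
Q&=\tfrac12(\Sigma_S-\Sigma_P),\nonumber\\
\Sigma_S&=-2bb'+\tfrac32(c\mu'+\mu c')+\tfrac38\mu\mu'\nonumber\\
&\quad+\tfrac12\bigl[\mu\mu'(S_0+2\Lambda)+(\mu\nu'+\nu\mu')(S_1+2S_0)
+\nu\nu'(S_2+2S_1)\bigr],\nonumber\\
\Sigma_P&=\nu\nu'\bigl[\Lambda+d+\tfrac12d^2+\tfrac13d^3-\tfrac{19}{12}+t+t'\bigr].
\label{Qclosed}
\end{align}

\subsection{Third order}

The series for $f$ can also be summed with the generating function. With
$H=\ln(1+\lambda)-\int_0^{\lambda r}(1-e^{-s})\,ds/s$,
\begin{align}
\frac{f_S}{\sqrt2}&=\Bigl(\frac{u^2}t-\frac\mu\lambda\Bigr)e^{-\lambda r}
+\mu\Bigl[\frac{1-e^{-\lambda r}}r+(2-r)H-\frac{5r}2+\frac{r^2}4\Bigr]
-\nu(2-r),\nonumber\\
\sqrt6\,f_P&=\nu\Bigl[2H+2\int_0^\lambda(3+3s+s^2)e^{-sr}ds+\frac{4-r}2\Bigr].
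\label{wf}
\end{align}
Let the labels 1 and 2 refer to $V_1$ and $V_2$, obtained by summing with the
weights of Table~\ref{tab:g}. The part of $E_3$ linear in $V_2$ is given by
\begin{equation}
-4E_3^{(112)}=\langle f_1|W_2|f_1\rangle+2\langle f_1|W_1|f_2\rangle
+4E_2^{(12)}\langle\phi|r|f_1\rangle+2E_2^{(11)}\langle\phi|r|f_2\rangle .
\end{equation}
The matrix elements of $r$ follow from (\ref{rmat}) and (\ref{me}). Those of $U$
follow from (\ref{wf}) and the trapezoidal rule in $\ln r$ at the points
$r=2^k$. Table~\ref{tab:grid} gives the values at the points that dominate for
the $2S$ state, and Table~\ref{tab:me} gives the matrix elements. The $2P-2S$
differences of the last two rows of Table~\ref{tab:me} are the last entry of
Table~\ref{tab:test} and the value of $T$ in (\ref{third}).

\begin{table}
\caption{Potentials and first-order $2S$ wave functions.}
\label{tab:grid}
\begin{ruledtabular}
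\begin{tabular}{crrrr}
$r$&$U_1$&$U_2$&$f_1/\sqrt2$&$f_2/\sqrt2$\\ \hline
1/64&2.115&7.73&0.570&1.804\\
1/32&1.6381&5.5611&0.5321&1.6666\\
1/16&1.1655&3.6072&0.4703&1.4555\\
1/8&0.7842&2.3318&0.3761&1.1541\\
1/4&0.4488&1.3719&0.2410&0.7381\\
1/2&0.1937&0.6483&0.0669&0.2027\\
1&0.05354&0.2146&$-0.1218$&$-0.3919$\\
2&0.00632&0.0331&$-0.2613$&$-0.8459$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}
\caption{Quantities entering the third-order shifts.}
\label{tab:me}
\begin{ruledtabular}
\begin{tabular}{lrr}
 &$2S$&$2P$\\ \hline
$E_1^{(1)}$&$-0.018694$&$-0.001241$\\
$E_1^{(2)}$&$-0.060610$&$-0.005343$\\
$E_2^{(11)}$&$-0.005613$&$-0.000083$\\
$E_2^{(12)}$&$-0.017301$&$-0.000323$\\
$\langle\phi|r|f_1\rangle$&$-0.3208$&$-0.0372$\\
$\langle\phi|r|f_2\rangle$&$-1.0096$&$-0.154$\\
$\langle f_1|r|f_1\rangle$&0.3180&0.0015\\
$\langle f_1|r|f_2\rangle$&1.0276&0.006\\
$\langle f_1|U_1|f_1\rangle$&0.00705&0.000024\\
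$\langle f_1|U_2|f_1\rangle$&0.02300&0.000084\\
$\langle f_1|U_1|f_2\rangle$&0.02183&0.000088\\ \hline
$E_3^{(111)}$&$-0.001176$&$-0.000007$\\
$E_3^{(112)}$&$-0.01063$&$-0.00008$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Fourth order}

For the $2S$ state and $U=U_1$, the same points give
\[
\langle k|Y\rangle=0.0259,\ 0.0112,\ 0.0301,\ 0.0228,\ 0.0221,\ 0.0212
\qquad(k=0,2,3,4,5,6).
\]
These terms contribute $0.00059$ to $\langle Y|G|Y\rangle$. The later components
fall smoothly, to about $0.019$, $0.014$, and $0.008$ at $k=8$, 12, and 20. By
interpolation and extrapolation we estimate their contribution as $0.0006(2)$.
Equation (\ref{PT}) and Table~\ref{tab:me} then give $E_4(2S)=-0.00005(5)$.

The $2P$ shift falls by more than a factor of ten in each of the first three
orders. We therefore estimate its fourth-order term to be below $10^{-6}$ and
neglect it. This gives $R$ in (\ref{third}).

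\begin{thebibliography}{99}

\bibitem{KN1} T. Kinoshita and M. Nio, Phys. Rev. Lett. {\bf 82}, 3240 (1999);
{\bf 103}, 079901(E) (2009).

\bibitem{KN2} T. Kinoshita and M. Nio, Phys. Rev. D {\bf 60}, 053008 (1999),
hep-ph/9812443.

\bibitem{BB} P. A. Baikov and D. J. Broadhurst, hep-ph/9504398.

\bibitem{IKK} V. G. Ivanov, E. Yu. Korzinin, and S. G. Karshenboim, Phys. Rev. D
{\bf 80}, 027702 (2009); arXiv:0905.4471.

\bibitem{Oni} A. I. Onishchenko, arXiv:2212.03502.

\bibitem{FNT} F. Forner, C. Nega, and L. Tancredi, arXiv:2411.19042.

\bibitem{AJ} G. S. Adkins and U. D. Jentschura, arXiv:2412.17535.

\bibitem{RMP} K. Pachucki, V. Lensky, F. Hagelstein, S. S. Li Muli, S. Bacca,
and R. Pohl, Rev. Mod. Phys. {\bf 96}, 015001 (2024).

\bibitem{BMM} P. A. Baikov, A. Maier, and P. Marquard, Nucl. Phys. B {\bf 877},
647 (2013), arXiv:1307.6105.

\bibitem{deR} E. de Rafael, Phys. Lett. B {\bf 736}, 522 (2014).

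\bibitem{BKT} D. J. Broadhurst, A. L. Kataev, and O. V. Tarasov, Phys. Lett. B
{\bf 298}, 445 (1993).

\bibitem{Hoang} A. H. Hoang, Phys. Rev. D {\bf 57}, 1615 (1998).

\bibitem{Volkov} S. Volkov, arXiv:2404.00649.

\bibitem{AHKN} T. Aoyama, M. Hayakawa, T. Kinoshita, and M. Nio, Phys. Rev.
Lett. {\bf 109}, 111807 (2012); {\bf 109}, 111808 (2012).

\bibitem{MR} J. A. Mignaco and E. Remiddi, Nuovo Cimento A {\bf 60}, 519 (1969).

\bibitem{Lap} S. Laporta, Phys. Lett. B {\bf 772}, 232 (2017), arXiv:1704.06996.

\bibitem{LJ} S. Laporta and U. D. Jentschura, Phys. Rev. D {\bf 109}, 096020
(2024).

\bibitem{GP} S. Groote and A. A. Pivovarov, JETP Lett. {\bf 75}, 221 (2002).

\bibitem{BCKS} P. A. Baikov, K. G. Chetyrkin, J. H. K\"uhn, and C. Sturm, Nucl.
Phys. B {\bf 867}, 182 (2013).

\bibitem{PP} C. Peset and A. Pineda, arXiv:1508.01948.

\bibitem{exp} A. Antognini {\it et al.}, Science {\bf 339}, 417 (2013).

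\bibitem{Hostler} L. C. Hostler, J. Math. Phys. {\bf 11}, 2966 (1970).

\end{thebibliography}

\end{document}
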